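\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp bounds in Gallai-type problems]{Sharp exponential bounds in Gallai-type problems for Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arman, Bondarenko, Prymak and Radchenko proved that $(\sqrt{3/2}+o(1))^n$ points suffice to pierce pairwise intersecting balls in $\E^n$. We obtain the same bound assuming only that any two groups of $t$ balls have an intersecting pair with one ball in each group, where $t$ is subexponential in $n$. If also $t\to\infty$, then the base $\sqrt{3/2}$ is optimal. More generally, we find the exact base when a large blow-up of an arbitrary fixed hypergraph is forbidden as a pattern of empty intersections. For a graph it equals $\sqrt{2-1/\chi_v}$, where $\chi_v$ is the vector chromatic number. We give applications to families with the $(p,q)$-property, to families with a prescribed density of intersecting pairs, and to illumination of spiky balls.
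\end{abstract}

\maketitle

\section{Introduction and main results}

The piercing number $\tau(\F)$ of a family of sets $\F$ is the least cardinality of a set that meets every member of $\F$. Below, $\F$ is a finite family of closed balls of arbitrary positive radii in $\E^n$. We ask how fast $\tau(\F)$ can grow with $n$ when the balls are required to have many intersections. Background on problems of this kind can be found in~\cite{Ec}.

Let $G_n$ be the largest piercing number of a pairwise intersecting family. Danzer~\cite{Da} answered a question of Gallai by proving $G_2=4$. For large $n$, Arman, Bondarenko, Prymak and Radchenko~\cite[Th.~1]{ABPR} replaced the classical estimate $(2+o(1))^n$ with
\begin{equation}\label{eq:old}
G_n\le(\sqrt{3/2}+o(1))^n,
\end{equation}
which they derived from a covering theorem of Bourgain and Lindenstrauss~\cite{BL}. To our knowledge, this is the best published upper bound. In the other direction, $G_n\ge1.16^n$ for large $n$ by~\cite{ABPR2}, which improves on~\cite{ABP}.

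We show that~\eqref{eq:old} holds under a much weaker hypothesis, and that under this hypothesis it is optimal. Let $G_n(t)$ be the supremum of $\tau(\F)$ over the families with the following property: whenever $\F_1,\F_2\subset\F$ have $t$ members each and none in common, some ball of $\F_1$ meets some ball of $\F_2$. In other words, the disjointness graph of $\F$ has no $K_{t,t}$. Thus $G_n=G_n(1)\le G_n(2)\le\dots$.

\begin{theorem}\label{thm:two}
Let $t=t(n)$ be positive integers and $n\to\infty$.
\begin{enumerate}
\item[(a)] If $\log t=o(n)$, then $G_n(t)\le(\sqrt{3/2}+o(1))^n$.
\item[(b)] If $t\to\infty$, then $G_n(t)\ge(\sqrt{3/2}-o(1))^n$.
\item[(c)] If $t\ge a^n$ for a fixed $a>1$, then $G_n(t)\ge(\sqrt{1+a^2/2}-o(1))^n$.
\end{enumerate}
\end{theorem}

The case $t=1$ of (a) is~\eqref{eq:old}. By (b) and (c), neither the base nor the range of $t$ in (a) can be improved. We stress that for $t=1$ we do not lower the base, and that the growth rate of $G_n$ itself is not determined here. By (b), any exponential improvement of~\eqref{eq:old} has to use more than the absence of a large $K_{t,t}$ in the disjointness graph.

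Parts (a) and (b) are special cases of a result on arbitrary forbidden patterns. Let $H$ be a hypergraph on $\{1,\dots,p\}$ which has at least one edge, and whose edges have at least two vertices each. We say that $\F$ \emph{contains $H[t]$} if there are subfamilies $\F_1,\dots,\F_p\subset\F$ of $t$ balls each, no two sharing a member, such that
\[
\bigcap_{i\in E}B_i=\emptyset\quad\text{for every edge $E$ of $H$ and all } B_i\in\F_i,\ i\in E.
\]
Let $G_n(H,t)$ be the supremum of $\tau(\F)$ over the families that do not contain $H[t]$. Then $G_n(t)=G_n(K_2,t)$.

For an edge $E$, write $\Delta_E$ for the set of vectors $\lambda=(\lambda_i)_{i\in E}$ with $\lambda_i\ge0$ and $\sum\lambda_i=1$. With $\|\cdot\|$ denoting the Euclidean norm, define
\[
\vartheta(H):=\max_{w_1,\dots,w_p}\ \min_{E}\ \max_{\lambda\in\Delta_E}
\frac{1-\|\sum_{i\in E}\lambda_iw_i\|^2}{\|\lambda\|^2},
\qquad
\beta(H):=\sqrt{1+\frac1{\vartheta(H)}}.
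\]
Here $E$ ranges over the edges, and $w_1,\dots,w_p$ over the unit vectors of $\E^p$ or, equivalently, of any Euclidean space of larger dimension. Orthonormal vectors show that $\vartheta(H)\ge1$.

\begin{theorem}\label{thm:main}
For every $H$ and $\eps\in(0,1)$ there are $c>0$, $t_0$ and $n_0$ such that the following holds for $n\ge n_0$.
\begin{enumerate}
\item[(a)] If $t\le e^{cn}$, then $G_n(H,t)\le(\beta(H)+\eps)^n$.
\item[(b)] If $t\ge t_0$, then $G_n(H,t)\ge(\beta(H)-\eps)^n$, even if only families of unit balls are allowed.
\end{enumerate}
Hence $G_n(H,t)=(\beta(H)+o(1))^n$ whenever $t\to\infty$ and $\log t=o(n)$.
\end{theorem}

For an edge $E=\{i,j\}$, the innermost maximum equals $1-w_i\cdot w_j$. The vector chromatic number $\chi_v(H)$ of a graph $H$, introduced in~\cite{KMS}, is the least $k>1$ for which there are unit vectors with $w_i\cdot w_j\le-\frac1{k-1}$ on all edges. Therefore
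\[
\beta(H)=\sqrt{2-1/\chi_v(H)}\qquad\text{for every graph }H.
\]
For example, $\beta(K_p)=\sqrt{2-1/p}$, and the $5$-cycle gives $\sqrt{2-1/\sqrt5}$.

We turn to applications. A family has the $(p,q)$-property if any $p$ of its members include $q$ with a common point.

\begin{corollary}\label{cor:pq}
For fixed $p\ge q\ge2$, every family with the $(p,q)$-property satisfies
\[
\tau(\F)\le\Big(1+\frac{p-1}{p(q-1)}+o(1)\Big)^{n/2}.
\]
In particular, $(\sqrt{1+1/q}+o(1))^n$ points suffice if every $q$ balls have a common point.
\end{corollary}

Another way to relax pairwise intersection is to prescribe a density. Let $D_n(\alpha,t)$ be the supremum of $\tau(\F)$ over the families in which any $t$ balls form at least $\alpha\binom t2$ intersecting pairs. The exact base turns out to be a step function of $\alpha$.

\begin{corollary}\label{cor:density}
If $\alpha\in(0,1)$ is fixed, $t\to\infty$ and $\log t=o(n)$, then
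\[
D_n(\alpha,t)=\Big(2-\frac1{\lceil1/\alpha\rceil}+o(1)\Big)^{n/2}.
\]
In particular, the base equals $\sqrt{3/2}$ for all $\alpha\in[\frac12,1)$.
\end{corollary}

Our last application concerns illumination. Write $\B^n$ and $\S^{n-1}$ for the unit ball and the unit sphere centered at the origin. A spiky ball is a set $K=\bigcup_{i=1}^m\conv(\B^n\cup\{x_i\})$ whose vertices $x_i$ lie outside $\B^n$ and outside $\conv(\B^n\cup\{x_j\})$ for $j\ne i$. A direction $u\in\S^{n-1}$ illuminates a boundary point $x$ if $x+su$ is interior to $K$ for arbitrarily small $s>0$. The least number of directions illuminating the whole boundary is denoted by $I(K)$.

Let $I_n(t)$ be the supremum of $I(K)$ over the spiky balls in $\E^n$ such that, for any two disjoint sets of $t$ vertices, some direction illuminates a vertex in each. For $t=1$ these are the $2$-illuminable spiky balls of Bezdek, Ivanov and Strachan~\cite{BIS}, and in that case the upper bound below was obtained in~\cite{ABPR}.

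\begin{corollary}\label{cor:spiky}
If $\log t=o(n)$, then $I_n(t)\le(\sqrt{3/2}+o(1))^n$. If also $t\to\infty$, then $I_n(t)=(\sqrt{3/2}+o(1))^n$.
\end{corollary}

Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:main}(a). Theorems~\ref{thm:main}(b) and~\ref{thm:two} are proved in Section~\ref{sec:lower}, and the corollaries in Section~\ref{sec:appl}.

\section{Upper bound on $G_n(H,t)$}\label{sec:upper}

From now on, $n$ is sufficiently large in terms of all fixed parameters, and $B(x,r)$ is the closed ball with center $x$ and radius $r$. A unit ball may have any center.

As in~\cite{ABPR}, we reduce to balls of nearly equal radii and cover their centers. The theorem of~\cite{BL} is not enough for this, since we have no sharp bound on the diameter of the set of centers. Instead, we show that a set which is hard to cover has a large piece lying far out in almost every direction. The pieces in the directions of a randomly rotated copy of $w_1,\dots,w_p$ then produce $H[t]$.

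For a compact convex set $K\subset\E^n$, let $f_K(u):=\max_{k\in K}k\cdot u$, and let $M(K)\ge0$ be the mean of $f_K$ over $\S^{n-1}$. We use two classical facts, see~\cite{AGM}. The first is Urysohn's inequality $\vol(K)\le M(K)^n\vol(\B^n)$. The second is that an $\ell$-Lipschitz function on $\S^{n-1}$ has variance at most $\ell^2/(n-1)$.

The next lemma is modelled on the method of Bourgain and Lindenstrauss~\cite{BL}, with mean width in place of diameter. The set $K$ in it is known as a zonoid trimmed region~\cite{KM}.

\begin{lemma}\label{lem:width}
Let $0<\delta\le1$, and let $\mu$ be a finitely supported probability measure on $3\B^n$ such that every unit ball has measure at most $\delta/n$. Let $K$ be the set of barycenters of all probability measures $\nu\le\mu/\delta$. Then
\[
1/\delta\le e^3n^2\,(1+M(K)^2)^{n/2}.
\]
\end{lemma}

\begin{proof}
Note that $K$ is a non-empty compact convex subset of $3\B^n$. Put
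\[
L(y):=\min\{r:\mu(B(y,r))\ge\delta\},\qquad y\in\E^n.
\]
This function is $1$-Lipschitz and greater than $1$. Let $\nu$ be the normalized restriction of $\mu$ to $B(y,L(y))$, and let $k$ be its barycenter. Since $\nu\le\mu/\delta$, we have $k\in K$ and $\nu(B(k,1))\le1/n$. Hence
\begin{equation}\label{eq:L}
\begin{split}
L(y)^2\ge\int\|x-y\|^2\,d\nu(x)&=\|y-k\|^2+\int\|x-k\|^2\,d\nu(x)\\
&\ge\dist(y,K)^2+1-\tfrac1n.
\end{split}
\end{equation}

For $j\ge0$ define
\[
s_j:=(1+\tfrac1n)^j,\qquad U_j:=\{y:\ s_j<L(y)\le(1+\tfrac2n)s_j\}.
\]
We claim that for all $x\in3\B^n$ and $u\in\B^n$ there is $j<n^2$ with $x+s_ju\in U_j$. Take the least $j\ge0$ such that $L(x+s_ju)\le(1+\frac2n)s_j$. As $L(x+s_ju)\le s_j+6$, this inequality holds once $s_j\ge3n$, so $j<n^2$. If $j=0$, then $L(x+s_ju)>1=s_j$. If $j\ge1$, then by minimality
\[
L(x+s_ju)\ge L(x+s_{j-1}u)-\tfrac1ns_{j-1}>(1+\tfrac1n)s_{j-1}=s_j.
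\]
This proves the claim.

Let $x$ have law $\mu$, and let $u$ be independent of $x$ and uniform in $\B^n$. By the claim, there is $j$ such that $x+s_ju\in U_j$ with probability at least $n^{-2}$. Write $s:=s_j\ge1$. The density of $x+su$ at $y$ is $\mu(B(y,s))/\vol(s\B^n)$, and $\mu(B(y,s))<\delta$ for $y\in U_j$. Thus
\[
\vol(U_j)\ge\frac{s^n\vol(\B^n)}{n^2\delta}.
\]
On the other hand, \eqref{eq:L} gives $U_j\subset K+d\,\B^n$, where $d>0$ is defined by
\[
1+d^2=(1+\tfrac2n)^2s^2+\tfrac1n\le(1+\tfrac6n)s^2.
\]
By the Urysohn and Cauchy--Schwarz inequalities,
\[
\frac{s^n}{n^2\delta}\le(M(K)+d)^n\le(1+M(K)^2)^{n/2}(1+d^2)^{n/2}\le e^3s^n(1+M(K)^2)^{n/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:piece}
For every $\eta\in(0,1)$ there is $c_0>0$ with the following property. Let $\mu$ be a finitely supported probability measure on $3\B^n$ such that every unit ball has measure at most $4^{-\eta n}$. Then there are $z\in6\B^n$ and a probability measure $\nu$ on ${\rm supp}\,\mu\cap B(z,3)$ such that, for all $y,v\in\E^n$,
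\begin{equation}\label{eq:piece}
\nu(B(y,1))\le e^{-c_0n}\quad\text{and}\quad\nu\{x:(x-z)\cdot v>\eta\|v\|\}\le e^{-c_0n}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $z\in\E^n$ and $r\in[1,3]$ maximizing $\mu(B(z,r))r^{-\eta n}$. The maximum exists because the support is finite. Comparison with $3\B^n$ gives $\mu(B(z,r))\ge3^{-\eta n}$, and in particular $\|z\|\le6$.

Let $\nu$ be the normalized restriction of $\mu$ to $B(z,r)$. Every unit ball has $\nu$-measure at most $(3/4)^{\eta n}$. By maximality, every ball of radius $r'\in[1,r]$ has $\nu$-measure at most $(r'/r)^{\eta n}$. For a unit vector $v$,
\[
\{x\in B(z,r):(x-z)\cdot v>\eta\}\subset B\big(z+\eta v,\sqrt{r^2-\eta^2}\big).
\]
So~\eqref{eq:piece} holds with $e^{-c_0}=\max\{3/4,\sqrt{1-\eta^2/9}\}^{\eta}$.
\end{proof}

For points $x_i$, $i\in E$, and $\lambda\in\Delta_E$ we have
\[
\sum_{i<j}\lambda_i\lambda_j\|x_i-x_j\|^2=\min_y\sum_i\lambda_i\|x_i-y\|^2.
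\]
The minimax theorem therefore yields the standard criterion
\begin{equation}\label{eq:crit}
\bigcap_{i\in E}B(x_i,r)\ne\emptyset\iff\max_{\lambda\in\Delta_E}\sum_{i<j}\lambda_i\lambda_j\|x_i-x_j\|^2\le r^2.
\end{equation}
It is linked to $\vartheta(H)$ by the following identity, valid for unit vectors $w_i$, real $h$ and $\lambda\in\Delta_E$:
\begin{equation}\label{eq:id}
\sum_{i<j}\lambda_i\lambda_j\big(2+h^2\|w_i-w_j\|^2\big)=1-\|\lambda\|^2+h^2\Big(1-\Big\|\sum_i\lambda_iw_i\Big\|^2\Big).
\end{equation}

\begin{lemma}\label{lem:embed}
For every $b>\beta(H)$ there are $\eta\in(0,1)$ and $c>0$ such that the following holds for large $n$. If $\mu$ is a probability measure on a finite set $X\subset3\B^n$ and every unit ball has measure at most $b^{-n}$, then the family $\{B(x,1+\eta):x\in X\}$ contains $H[t]$ for all $t\le e^{cn}$.
\end{lemma}

\begin{proof}
Write $\vartheta:=\vartheta(H)$, and let $w_1,\dots,w_p\in\S^{n-1}$ attain the maximum in its definition. Fix $h>\vartheta^{-1/2}$ with $1+h^2<b^2$. Then fix $\eta\in(0,1)$ so small that
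\begin{gather}
1+(h+2\eta)^2<5^{-2\eta}b^2,\label{eq:eta1}\\
1+(h^2\vartheta-1)/p-(27+6h)\eta>(1+\eta)^2.\label{eq:eta2}
\end{gather}
Let $c_0$ be given by Lemma~\ref{lem:piece}, and put $c:=c_0/3$.

We first attach a piece of $X$ to almost every direction. Apply Lemma~\ref{lem:width} with $\delta:=5^{\eta n}b^{-n}$. By~\eqref{eq:eta1}, the resulting set $K$ satisfies $M(K)\ge h+2\eta$. Since $f_K$ is $3$-Lipschitz, Chebyshev's inequality shows that
\[
\Omega:=\{u\in\S^{n-1}:f_K(u)\ge h+\eta\}
\]
has normalized measure $1-O(1/n)$.

Let $u\in\Omega$ and $X_u:=\{x\in X:x\cdot u\ge h\}$. Some probability measure $\nu\le\mu/\delta$ satisfies
\[
h+\eta\le\int x\cdot u\,d\nu(x)\le h+3\nu(X_u).
\]
Hence $\mu(X_u)\ge\eta\delta/3\ge4^{\eta n}b^{-n}$, and Lemma~\ref{lem:piece} applies to the normalized restriction of $\mu$ to $X_u$. It gives a point $z_u$ and a measure $\nu_u$. We choose them to depend only on the set $X_u$, so they are measurable in $u$. Since $\nu_u$ is supported on $X_u$, \eqref{eq:piece} with $v=u$ implies
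\begin{equation}\label{eq:far}
z_u\cdot u\ge h-\eta.
\end{equation}

Next we select $p$ directions. Let $Q$ be a Haar distributed orthogonal map, and put $u_i:=Qw_i$. Conditionally on $u_i$, the vector $u_j-(w_i\cdot w_j)u_i$ is uniformly distributed on an origin-centered sphere of radius at most $1$ in $u_i^\perp$. If $u_i\in\Omega$, its inner product with $z_{u_i}$ has conditional second moment at most $36/(n-1)$. So we can fix $Q$ such that all $u_i$ lie in $\Omega$ and, with $z_i:=z_{u_i}$,
\[
z_i\cdot u_j\le(w_i\cdot w_j)(z_i\cdot u_i)+\eta\qquad\text{for all }i\ne j.
\]
Together with~\eqref{eq:far}, this gives $z_i\cdot(u_i-u_j)\ge(1-w_i\cdot w_j)h-3\eta$. Adding the same inequality with $i$ and $j$ interchanged, we get
\[
(z_i-z_j)\cdot(u_i-u_j)\ge h\|w_i-w_j\|^2-6\eta.
\]
Since $\|u_i-u_j\|=\|w_i-w_j\|$, it follows that
\begin{equation}\label{eq:centers}
\begin{split}
\|z_i-z_j\|^2&\ge2h\,(z_i-z_j)\cdot(u_i-u_j)-h^2\|u_i-u_j\|^2\\
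&\ge h^2\|w_i-w_j\|^2-12h\eta.
\end{split}
\end{equation}

Finally, we sample points from the pieces. Let $i\ne j$, and let $x=z_i+\xi$ and $x'=z_j+\xi'$ be independent with laws $\nu_{u_i}$ and $\nu_{u_j}$. Then
\[
\|x-x'\|^2=\|z_i-z_j\|^2+\|\xi\|^2+\|\xi'\|^2-2\xi\cdot(z_j-z_i)-2\xi'\cdot(z_i-z_j)-2\xi\cdot\xi'.
\]
Recall that $\|z_i-z_j\|\le12$ and $\|\xi'\|\le3$. By~\eqref{eq:piece}, outside an event of probability at most $5e^{-c_0n}$, both $\|\xi\|$ and $\|\xi'\|$ exceed $1$ and the three inner products are at most $12\eta$, $12\eta$ and $3\eta$, respectively. In that case~\eqref{eq:centers} yields
\begin{equation}\label{eq:dist}
\|x-x'\|^2\ge2+h^2\|w_i-w_j\|^2-(54+12h)\eta.
\end{equation}

Let $A_i$ consist of $t\le e^{cn}$ samples from $\nu_{u_i}$, all $pt$ samples being independent. Two given samples coincide with probability at most $e^{-c_0n}$. As $6(pt)^2e^{-c_0n}<1$, there is an outcome in which all samples are distinct and~\eqref{eq:dist} holds for all $x\in A_i$, $x'\in A_j$, $i\ne j$.

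For an edge $E$, take $\lambda\in\Delta_E$ with $1-\|\sum\lambda_iw_i\|^2\ge\vartheta\|\lambda\|^2$. Note that $\|\lambda\|^2\ge1/p$ and $\sum_{i<j}\lambda_i\lambda_j\le\frac12$. For any $x_i\in A_i$, $i\in E$, relations \eqref{eq:dist}, \eqref{eq:id} and \eqref{eq:eta2} give
\[
\sum_{i<j}\lambda_i\lambda_j\|x_i-x_j\|^2\ge1+(h^2\vartheta-1)\|\lambda\|^2-(27+6h)\eta>(1+\eta)^2.
\]
By~\eqref{eq:crit}, the balls $B(x_i,1+\eta)$, $i\in E$, have no common point.
\end{proof}

Since $\beta(H)$ can be close to $1$, very large balls must be pierced at subexponential cost. Let $e_1,\dots,e_n$ be the standard basis.

\begin{lemma}\label{lem:large}
Every ball of radius $r\ge3n$ that meets $\B^n$ contains one of the $2n+1$ points $0,\pm2\sqrt n\,e_1,\dots,\pm2\sqrt n\,e_n$.
\end{lemma}

\begin{proof}
If the ball misses the origin, then its center $x$ satisfies $r<\|x\|\le r+1$. One of the listed points $y\ne0$ has $x\cdot y\ge2\|x\|$. For it, $\|x-y\|^2\le(r+1)^2-4r+4n\le r^2$.
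\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $b:=\beta(H)+\eps/2$, take $\eta$ and $c$ from Lemma~\ref{lem:embed}, and let $t\le e^{cn}$. Suppose that $\F$ does not contain $H[t]$.

Assume first that all balls of $\F$ meet $\B^n$ and have radii in $[1,1+\eta]$. The set $X$ of their centers lies in $3\B^n$. The family $\{B(x,1+\eta):x\in X\}$ does not contain $H[t]$, because shrinking balls preserves empty intersections. Applying Lemma~\ref{lem:embed} to uniform measures, we see that every non-empty $Y\subset X$ has more than $b^{-n}|Y|$ points in some unit ball.

Let $Y_0$ be a maximal $\frac1{2n}$-separated subset of $X$. By comparison of volumes, $|Y_0|\le(12n+1)^n$. Choosing unit balls greedily, we cover $Y_0$ by at most $b^n\log|Y_0|+1$ of them. The concentric balls of radius $1+\frac1{2n}\le(1-\frac1n)^{-1/2}$ cover $X$. A ball of radius $(1-\frac1n)^{-1/2}$ can be covered by $2n$ unit balls~\cite[Lemma~8]{ABPR}. So $X$ is covered by $O(n^2\log n)\,b^n$ unit balls, and their centers pierce $\F$.

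Now consider the general case. Call a family a \emph{bunch} if one of its smallest balls meets all its members. Any subfamily of $\F$ splits into fewer than $pt$ bunches. Indeed, select a smallest ball, remove it together with all balls that meet it, and repeat. The selected balls are pairwise disjoint, and $pt$ pairwise disjoint balls contain $H[t]$.

Split $\F$ into bunches and consider one of them. After a similarity, its selected ball is $\B^n$. By Lemma~\ref{lem:large}, its balls of radius at least $3n$ are pierced by $2n+1$ points. The others fall into $O(\log n)$ classes, each with radii in an interval $[(1+\eta)^k,(1+\eta)^{k+1})$. Split every class again into fewer than $pt$ bunches. Each of these is similar to a family of the kind treated first. Altogether,
\[
\tau(\F)=O(t^2n^2\log^2n)\,b^n,
\]
with a constant depending only on $H$ and $\eps$. It remains to decrease $c$ so that $e^{2c}b<\beta(H)+\eps$.
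\end{proof}

\section{Lower bounds on $G_n(H,t)$}\label{sec:lower}

We use random points on a sphere, as is customary for multiple packings (see~\cite{BF}) and as was done for coverings by balls in~\cite{ABP}. What we need from them is that all centroids of $T$ points are short, for some $T$ independent of $n$.

\begin{lemma}\label{lem:random}
Let $h>0$, $R:=\sqrt{1+h^2}$ and $1<b<R$. There is an integer $T$ such that, for large $n$, some finite set $X\subset R\,\S^{n-1}$ with $|X|\ge b^n$ has the following properties:
\begin{enumerate}
\item[(i)] the centroid of any $T$ distinct points of $X$ has norm less than $h$;
\item[(ii)] every unit ball contains fewer than $T$ points of $X$.
\end{enumerate}
In particular, the unit balls centered at the points of $X$ have piercing number at least $b^n/T$.
\end{lemma}

\begin{proof}
As $\sqrt{1-h^2/R^2}=1/R$, we can choose $\eta\in(0,1)$ such that $g:=(1-\eta)h$ satisfies $\kappa:=b\sqrt{1-g^2/R^2}<1$. Choose $T$ with $\kappa^T<\eta/3$. Let $X$ consist of $\lceil b^n\rceil$ independent uniform points of $R\,\S^{n-1}$. They are almost surely distinct.

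Fix $u\in\S^{n-1}$ and $T$ of the points. Their inner products $a_1,\dots,a_T$ with $u$ have joint density
\[
\prod_{i=1}^TC_n(1-a_i^2/R^2)^{(n-3)/2}\quad\text{on }(-R,R)^T,\qquad C_n=O(\sqrt n).
\]
The function $\log(1-a^2/R^2)$ is concave, and decreasing for $a\ge0$. So where the mean of the $a_i$ is at least $g$, the density is at most $C_n^T(1-g^2/R^2)^{T(n-3)/2}$. For large $n$, this event therefore has probability at most $n^T(1-g^2/R^2)^{Tn/2}$.

Take an $\eta$-net in $\S^{n-1}$ with at most $(3/\eta)^n$ points. A vector of norm at least $h$ has inner product at least $g$ with some point of the net. Hence (i) fails with probability at most
\[
(3/\eta)^n(2b^n)^Tn^T(1-g^2/R^2)^{Tn/2}=(2n)^T(3\kappa^T/\eta)^n\to0.
\]
If $T$ points of $X$ lie in a unit ball, then their mean squared distance to their centroid $m$ is at most $1$. This mean equals $R^2-\|m\|^2$, so $\|m\|\ge h$. Thus (i) implies (ii).
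\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Write $\vartheta:=\vartheta(H)$. Choose $0<h<\vartheta^{-1/2}$ and $b>1$ with $\beta(H)-\eps<b<\sqrt{1+h^2}$. Take $T$ and $X$ from Lemma~\ref{lem:random}. It suffices to find $t_0$, independent of $n$, such that $\{B(x,1):x\in X\}$ does not contain $H[t_0]$.

Put $\eta:=(1-h^2\vartheta)/p$, and partition $[-R^2,R^2]$ into finitely many intervals of length at most $\eta$. Color each pair of points of $X$ by the interval containing their inner product. The bipartite Ramsey theorem states that, for a fixed number of colors and a given $s$, every sufficiently large edge-colored balanced complete bipartite graph has a monochromatic $K_{s,s}$. Applying it $\binom p2$ times, we obtain $t_0$ with the following property. Any pairwise disjoint $t_0$-element sets $A_1,\dots,A_p\subset X$ have $T$-element subsets $A_i'$ such that, for each $i\ne j$, all pairs between $A_i'$ and $A_j'$ have the same color.

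Let $m_i$ be the centroid of $A_i'$, and pick any $x_i\in A_i'$. For $i\ne j$, the number $m_i\cdot m_j$ is the mean of the inner products between $A_i'$ and $A_j'$, so $x_i\cdot x_j\ge m_i\cdot m_j-\eta$. Since $\|m_i\|<h$, we can define unit vectors
\[
w_i:=\Big(m_i/h,\ \sqrt{1-\|m_i\|^2/h^2}\;e_i\Big)\in\E^n\times\E^p.
\]
For $i\ne j$ they satisfy $h^2\,w_i\cdot w_j=m_i\cdot m_j$, whence
\[
\|x_i-x_j\|^2=2+2h^2-2x_i\cdot x_j\le2+h^2\|w_i-w_j\|^2+2\eta.
\]
By the definition of $\vartheta$, there is an edge $E$ such that $1-\|\sum\lambda_iw_i\|^2\le\vartheta\|\lambda\|^2$ for all $\lambda\in\Delta_E$. For these $\lambda$, identity~\eqref{eq:id} gives
\[
\sum_{i<j}\lambda_i\lambda_j\|x_i-x_j\|^2\le1-(1-h^2\vartheta)\|\lambda\|^2+\eta\le1.
\]
By~\eqref{eq:crit}, the balls $B(x_i,1)$, $i\in E$, have a common point. So no choice of $A_1,\dots,A_p$ gives $H[t_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
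Since $\vartheta(K_2)=2$, parts (a) and (b) follow from Theorem~\ref{thm:main}.

For (c), fix $1<r<r'<a$, and apply Lemma~\ref{lem:random} with $h^2=r^2/2$ and any $b\in(1,R)$. By Rogers' theorem~\cite{Ro}, a ball of radius $r'$ can be covered by $(r'+o(1))^n$ unit balls, so it contains $o(t)$ points of $X$. Let $A\subset X$ have $t$ points and centroid $m$. All but $o(t)$ points of $A$ lie outside $B(m,r')$. Hence their mean squared distance to $m$, which equals $R^2-\|m\|^2$, is at least $r^2$ for large $n$.

For two such sets with centroids $m$ and $m'$, the mean squared distance between a point of one and a point of the other is
\[
2R^2-2m\cdot m'\le4R^2-2r^2=4.
\]
So two of the corresponding unit balls, one from each set, intersect. Thus $G_n(t)\ge b^n/T$ for large $n$, and $b$ can be taken arbitrarily close to $\sqrt{1+a^2/2}$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:random} also gives a lower bound for $t=1$. Let $p\ge3$ and $h^2=1-2/p$. Among any $p$ points of $R\,\S^{n-1}$, two have inner product at least $-R^2/(p-1)$, and hence distance at most $2$. So the optimal base for the $(p,2)$-property lies between $\sqrt{2-2/p}$ and $\sqrt{2-1/p}$.
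\end{remark}

\section{Applications to piercing and illumination}\label{sec:appl}

\begin{proof}[Proof of Corollary~\ref{cor:pq}]
The $(p,q)$-property says that $\F$ does not contain $H[1]$, where $H$ is the complete $q$-uniform hypergraph on $p$ vertices. Taking $w_i\cdot w_j=-\frac1{p-1}$ for $i\ne j$ and $\lambda_i=1/q$, we get
\[
\vartheta(H)\ge q-\frac{p-q}{p-1}=\frac{p(q-1)}{p-1}.
\]
Now apply Theorem~\ref{thm:main}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Put $p:=\lceil1/\alpha\rceil\ge2$, so that $\frac1p\le\alpha<\frac1{p-1}$. Suppose that $t\ge p$ and $\F$ contains $K_p[t]$. Choose $t$ balls distributed as evenly as possible among the $p$ subfamilies. Each chosen ball meets at most $\lceil t/p\rceil-1\le(t-1)/p$ of the others, and a ball from a smallest part meets at most $t/p-1<(t-1)/p$. So there are fewer than $\frac1p\binom t2$ intersecting pairs. This shows $D_n(\alpha,t)\le G_n(K_p,t)$, and the upper bound follows from Theorem~\ref{thm:main}(a).

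For the lower bound, fix $\eps$. Theorem~\ref{thm:main}(b) gives a family with $\tau(\F)\ge(\beta(K_p)-\eps)^n$ that does not contain $K_p[t_0]$. By the Erd\H{o}s--Stone theorem~\cite{ES}, a graph on $t$ vertices with no complete $p$-partite subgraph having parts of size $t_0$ has at most $(1-\frac1{p-1}+o(1))\binom t2$ edges as $t\to\infty$. Applying this to disjointness graphs, we see that for large $t$ any $t$ balls of $\F$ form at least $\alpha\binom t2$ intersecting pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spiky}]
We follow the passage between spiky balls and families of balls used in~\cite{BIS}. The directions that illuminate a vertex $x_i$ form the open spherical cap $C_i$ with center $-x_i/\|x_i\|$ and angular radius $\arcsin(1/\|x_i\|)$. A set of directions that meets every $C_i$ and has positive hull $\E^n$ illuminates the spiky ball, see~\cite[Lemma~10(b)]{BIS} or~\cite[Prop.~9]{ABPR}.

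For the upper bound, replace the $C_i$ by slightly smaller, distinct closed caps with the same intersecting pairs. Fix $s\in\S^{n-1}$. Stereographic projection from $s$ maps the caps not containing $s$ to closed balls in $\E^{n-1}$, which can be pierced by $G_{n-1}(t)$ points. Adding the directions $s,\pm e_1,\dots,\pm e_n$, we get $I_n(t)\le G_{n-1}(t)+2n+1$, and Theorem~\ref{thm:two}(a) applies.

For the lower bound, let $\F=\{B(x,1):x\in X\}$ be a family in $\E^{n-1}$ given by Theorem~\ref{thm:main}(b) for $H=K_2$. By compactness, there is $\eta>0$ such that increasing all radii to $1+2\eta$ creates no new subfamily with a common point. For $\rho>0$ define the injective map
\[
\varphi(y):=\frac{(\rho y,1)}{\|(\rho y,1)\|}\in\S^{n-1},\qquad y\in\E^{n-1}.
\]
As $\rho\to0$, it multiplies distances by $(1+o(1))\rho$, uniformly on bounded sets. So for small $\rho$ and all $x\in X$, the open cap with center $\varphi(x)$ and angular radius $(1+\eta)\rho$ contains $\varphi(B(x,1))$ and is contained in $\varphi(B(x,1+2\eta))$. Hence a set of these caps has a common point exactly when the corresponding balls of $\F$ do.

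The points $-\varphi(x)/\sin((1+\eta)\rho)$, $x\in X$, are distinct and have equal norms greater than $1$, so they are the vertices of a spiky ball $K$. Its caps $C_i$ are the ones just constructed. Therefore $K$ is admissible in the definition of $I_n(t)$, and $I(K)\ge\tau(\F)\ge(\sqrt{3/2}-\eps)^{n-1}$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
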